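\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algorithmic}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ntr}{\overline{\operatorname{tr}}\,}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\A}{\bv A}\newcommand{\B}{\bv B}\newcommand{\bE}{\bv E}
\newcommand{\F}{\bv F}\newcommand{\G}{\bv G}\newcommand{\I}{\bv I}
\newcommand{\bP}{\bv P}\newcommand{\bR}{\bv R}\newcommand{\W}{\bv W}
\newcommand{\X}{\bv X}\newcommand{\Y}{\bv Y}\newcommand{\Z}{\bv Z}
\newcommand{\x}{\bv x}\newcommand{\y}{\bv y}
\newcommand{\bXi}{\boldsymbol\Xi}\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\bD}{\boldsymbol\Delta}\newcommand{\bTh}{\boldsymbol\Theta}

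\title{Sublinear Time Eigenvalue Approximation\\ with Optimal Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many entries of a symmetric matrix $\A\in\R^{n\times n}$ with $\norm{\A}_\infty\le1$ must be read to estimate all of its eigenvalues to within $\pm\epsilon n$. The answer is $\Theta(\min(n^2,1/\epsilon^4))$, with no logarithmic factors. Our algorithm is non-adaptive, and our lower bound holds for adaptive algorithms that estimate only the largest eigenvalue. The algorithm touches $O(\log(1/\epsilon)/\epsilon^2)$ rows and columns, which we show is also optimal. Bhattacharjee, Dexter, Drineas, Musco and Ray introduced the problem and gave a bound of $\tilde O(\log^3 n/\epsilon^5)$ entries. The best bound so far was $O(\log(1/\epsilon)/\epsilon^4)$, sketched by Menand, Waingarten and Woodruff, who also proved that the logarithm is necessary in the related row norm sampling model. We remove it by halving the sample repeatedly. In each halving, a very sparse set of entries suffices to identify the few rows that would distort the spectrum, and these rows are treated separately.
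\end{abstract}

\section{Introduction}

The large eigenvalues of a symmetric matrix with bounded entries are visible in a small sample of its entries. Bhattacharjee, Dexter, Drineas, Musco and Ray \cite{BDDMR} proved that if $\norm{\A}_\infty\le 1$, then the rescaled eigenvalues of a random principal submatrix of dimension $\tilde O(\log^3 n/\epsilon^3)$ match all eigenvalues of $\A$ up to $\pm\epsilon n$. They asked whether the dependence on $n$ can be removed, and whether general entry queries could bring the total cost down to about $1/\epsilon^2$. Later work removed $n$ and improved the dependence on $\epsilon$ \cite{SW25,MWW26}, but did not settle the basic question:

\begin{center}
\emph{How many entries of a bounded entry matrix must an algorithm read\\ in order to approximate its eigenvalues to within $\pm\epsilon n$?}
\end{center}

\subsection{Our Contributions}

We answer this question up to a constant factor. An algorithm is \emph{non-adaptive} if it chooses all of its queries before reading any entry. It \emph{touches} index $i$ if it reads an entry of row or column $i$.

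\begin{theorem}[Optimal Eigenvalue Approximation]\label{thm:main}
Let $\A\in\R^{n\times n}$ be symmetric with $\norm{\A}_\infty\le1$, and let $\epsilon\in(0,1/2)$. There is a non-adaptive randomized algorithm that reads $O(1/\epsilon^4)$ entries of $\A$, touches $O(\log(1/\epsilon)/\epsilon^2)$ indices, and with probability at least $2/3$ returns estimates satisfying
\[
|\tilde\lambda_i(\A)-\lambda_i(\A)|\le\epsilon n\qquad\text{for all } i\in[n].
\]
\end{theorem}

The algorithm lists only its non-zero estimates, and uses $\poly(1/\epsilon)$ arithmetic operations and eigendecompositions in expectation. As usual, the median of $O(\log(1/\delta))$ runs fails with probability at most $\delta$. Neither of the two bounds in Theorem \ref{thm:main} can be improved, even with adaptivity.

\begin{theorem}[Entry Lower Bound]\label{thm:lb}
Let $\epsilon\in(0,1/2)$. Any algorithm, adaptive or not, that estimates $\lambda_1(\A)$ to within $\pm\epsilon n$ with probability $2/3$ for every symmetric $\A$ with $\norm{\A}_\infty\le1$ reads $\Omega(\min(n^2,1/\epsilon^4))$ entries in the worst case.
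\end{theorem}

\begin{theorem}[Index Lower Bound]\label{thm:index}
Let $\epsilon\in(0,1/2)$ and $n\ge C\log(1/\epsilon)/\epsilon^2$ for a large enough constant $C$. Any algorithm, adaptive or not, that estimates $\norm{\A}_2$ to within $\pm\epsilon n$ with probability $2/3$ for every symmetric $\A$ with $\norm{\A}_\infty\le1$ touches $\Omega(\log(1/\epsilon)/\epsilon^2)$ indices in the worst case.
\end{theorem}

\noindent\textbf{Comparison to known bounds.} Table \ref{tab} lists the upper bounds. The closest work is that of Menand, Waingarten and Woodruff \cite{MWW26}. They study row norm sampling with error $\epsilon\norm{\A}_F$, where they show that $\Theta(\log(1/\epsilon)/\epsilon^2)$ indices are necessary and sufficient, and that $\Omega(\log(1/\epsilon)/\epsilon^4)$ entries are necessary. They also sketch an $O(\log(1/\epsilon)/\epsilon^4)$ entry bound for bounded entry matrices, and note that their lower bounds do not carry over to this model. Theorem \ref{thm:index} shows that the bound on indices does hold here. Theorem \ref{thm:main} shows that the bound on entries does not, so the two models have different query complexities.

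\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
 & Indices touched & Entries read\\\hline
\cite{BDDMR} & $\tilde O(\log^3n/\epsilon^3)$ & $\tilde O(\log^3 n/\epsilon^5)$\\
\cite{SW25} & $O(\log^2(1/\epsilon)/\epsilon^2)$ & $\poly(\log(1/\epsilon))/\epsilon^4$\\
\cite{MWW26} (sketched) & $O(\log(1/\epsilon)/\epsilon^2)$ & $O(\log(1/\epsilon)/\epsilon^4)$\\
This paper & $\Theta(\log(1/\epsilon)/\epsilon^2)$ & $\Theta(1/\epsilon^4)$
\end{tabular}
\caption{Approximating all eigenvalues of a bounded entry matrix to $\pm\epsilon n$, for large $n$.}\label{tab}
\end{table}

On the lower bound side, Bakshi, Chepurko and Jayaram \cite{BCJ20} showed that $\tilde\Omega(1/\epsilon^2)$ entries are needed, and that a submatrix must have dimension $\Omega(1/\epsilon^2)$. Swartworth and Woodruff \cite{SW25} deduced from \cite{LW16} that \emph{non-adaptive} algorithms need $\tilde\Omega(1/\epsilon^4)$ entries. To our knowledge, Theorem \ref{thm:lb} is the first bound of this order for adaptive algorithms in the bounded entry model. By Theorem \ref{thm:index}, reading a whole principal submatrix costs $\Omega(\log^2(1/\epsilon)/\epsilon^4)$ entries, so no algorithm of that form is optimal.

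\subsection{Related Work}

The bounded entry model was introduced by Balcan et al.~\cite{BLWZ19}. Eigenvector approximation in this model is studied in \cite{MW26,BMR26}, and eigenvalue approximation from linear sketches in \cite{SW23}.

We build on several known ideas. The split into outer and middle eigenvalues is from \cite{BDDMR}, and the use of an embedding whose distortion depends on the eigenvalue scale is from \cite{SW25}. Repeated halving is a standard tool in row sampling \cite{CLMMPS}. Our potential function is a truncation of the barrier of Batson, Spielman and Srivastava \cite{BSS12}, which Lee and Sun \cite{LS15} used to guide random sampling. The random walk follows the partial coloring approach of \cite{LM15,RR20}. These sparsification methods assume that the vectors are known, whereas we see a vanishing fraction of their coordinates. Unbiased estimates of matrix polynomials from samples appear in \cite{KV17,KO17}, and independent copies are used to remove eigenvalue bias in \cite{CCF21,BCN20}. Theorem \ref{thm:lb} uses the familiar spiked Gaussian instance, as in \cite{LW16}. Theorem \ref{thm:index} is a coupon collector bound in the spirit of \cite{MWW26}, with a different instance.

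\subsection{Technical Overview}

This overview is informal. Let $k\approx1/\epsilon^2$ and $\sigma=k^{-1/2}$. We want the eigenvalues of $\A/n$ to within $O(\sigma)$ from $O(k^2)$ entries.

\medskip\noindent\textbf{Where the logarithm comes from.} Suppose that $\A$ is a $k\times k$ Hadamard matrix with every row and column repeated $n/k$ times. A sample of $O(k)$ indices contains some row about $\log k/\log\log k$ times, which creates a spurious eigenvalue. So we must start from $k\log k$ indices, and we can read only a small part of their submatrix. The obstruction is local, however. A few entries per row reveal which rows are copies of each other.

\medskip\noindent\textbf{Guided halving.} We halve the sample repeatedly. Halving $Lk$ indices at random moves the eigenvalues by $O(\sigma\sqrt{\log k/L})$, which is acceptable for $L\ge\log k$. For smaller $L$, we let the weight of each index perform a random walk that ends when the weight has doubled or vanished. An index pauses whenever it is correlated with a large eigenvalue of the error accumulated so far. This reduces the error to $O(\sigma L^{-1/4})$, which is summable over $L=2^h$. Only $k/\poly(L)$ indices fail to finish their walks, and we freeze their weights. The main point is that the pausing test is a polynomial of degree $O(\log\log k)$ in the error matrix. A polynomial of low degree can be evaluated from a $1/\poly(\log k)$ fraction of the entries, although the spectral norm cannot.

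\medskip\noindent\textbf{Avoiding adaptivity.} The walks are drawn in advance, so we know in advance which indices can survive. We read their submatrix, and we read rows that drop out earlier more and more sparsely. The frozen rows are therefore known only with a lot of noise. Since there are few of them, we can cancel the effect of this noise on the number of eigenvalues above a threshold, using a Schur complement and two independent samples.

\medskip\noindent\textbf{The lower bound.} We hide a rank one spike in a rectangular Gaussian matrix. For any adaptive algorithm, the posterior distribution of the spike is an Ising model. If only a small constant fraction of the entries has been read, this model is at high temperature, and a bound on its covariance limits the information gained.

\section{Notation and Preliminaries}

Matrices and vectors are written in bold. The eigenvalues of a symmetric $\X$ are $\lambda_1(\X)\ge\lambda_2(\X)\ge\cdots$, and $N(\X,u)$ is the number of them that exceed $u$. We write $\norm{\cdot}_2$, $\norm{\cdot}_F$ and $\norm{\cdot}_\infty$ for the spectral norm, the Frobenius norm and the largest entry magnitude, and $\A_S$ for the principal submatrix on $S$. For an $m\times m$ matrix, $\ntr\X=\operatorname{tr}(\X)/m$. The letters $C,c$ denote positive absolute constants that may change from line to line, and $\log$ has base $2$. For $t>0$ let $f_t(y)=|y|/\sqrt{y^2+t^2}$.

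\begin{definition}[Distance at Scale $t$]
For $t>0$, let $[y]_t$ be the point of $[t,4t]$ closest to $y$. For symmetric $\X,\X'$ of any dimensions, let
\[
d_t(\X,\X')=\sup_j\big|[\lambda_j(\X)]_t-[\lambda_j(\X')]_t\big|,
\]
where $\lambda_j=0$ if $j$ exceeds the dimension.
\end{definition}

This distance satisfies the triangle inequality, ignores zero rows and columns, and is at most $3t$. By Weyl's inequality, $d_t(\X,\X')\le\norm{\X-\X'}_2$. If $d_t(\X,\X')\le\alpha$ and $t+\alpha\le u<4t-\alpha$, then
\begin{equation}\label{eq:count}
N(\X,u+\alpha)\le N(\X',u)\le N(\X,u-\alpha).
\end{equation}

\begin{fact}[Ostrowski and Sylvester \cite{HJ13}]\label{f:ost}
If $\X$ is symmetric and $\bv T$ is invertible, then $\lambda_j(\bv T^T\X\bv T)=\theta_j\lambda_j(\X)$, where each $\theta_j$ lies between the extreme eigenvalues of $\bv T^T\bv T$. In particular, the two matrices have the same number of negative eigenvalues.
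\end{fact}

\begin{fact}[Rademacher series {\cite[Theorem 4.1]{Tro12}}]\label{f:rad}
For symmetric $m\times m$ matrices $\X_i$ with $\norm{\sum_i\X_i^2}_2\le v$ and independent uniform signs $\xi_i$, we have $\Pr(\norm{\sum_i\xi_i\X_i}_2\ge z)\le2me^{-z^2/2v}$.
\end{fact}

\begin{fact}[Independent entries {\cite[Corollary 3.12 and Remark 3.13]{BvH16}}]\label{f:bvh}
Let $\bE$ be a symmetric $m\times m$ matrix whose entries on and above the diagonal are independent, centered and bounded by $s$. If $\sum_j\E\,\bE_{ij}^2\le v$ for all $i$, then $\Pr(\norm{\bE}_2\ge C\sqrt v+z)\le me^{-cz^2/s^2}$.
\end{fact}

\begin{fact}[Low rank compressions]\label{f:net}
Let $\bE$ have centered entries bounded by $s$, which are independent (up to symmetry, if $\bE$ is symmetric). Let $\bv U,\bv V$ be fixed matrices of rank at most $d$, where $d\ge1$. With probability at least $1-e^{-d}$, we have $\norm{\bv U^T\bE\bv V}_2\le Cs\sqrt d\,\norm{\bv U}_2\norm{\bv V}_2$.
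\end{fact}

Fact \ref{f:net} follows by applying Hoeffding's inequality to $\x^T\bE\y$, with $\x$ and $\y$ ranging over $1/4$-nets of size at most $9^d$ in the unit spheres of the two column spaces.

\section{Eigenvalue Estimation using Multilevel Sampling}

We now prove Theorem \ref{thm:main}. Fix a large constant $h_0$. The constants $C$ below do not depend on it. The parameter $k=\Theta(1/\epsilon^2)$ is assumed to exceed a constant that depends on $h_0$. Replacing $\A$ by its Kronecker product with an all ones matrix does not change the non-zero eigenvalues of $\A/n$, so we may assume that $n\ge k^2$. We do not need $k$ to be an integer. After increasing it by a factor less than $2$, we may thus assume that $n=2^Mk$ for an integer $M$. Set
\[
\sigma=k^{-1/2},\qquad n_h=2^hk,\qquad H=\lceil\log\log k\rceil,\qquad\gamma=1/\lceil\log^{300}k\rceil,\qquad\rho=\log^{-620}k.
\]
We have made no attempt to optimize the exponents.

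\begin{algorithm}[h]
\caption{Eigenvalue estimator using multilevel sampling}\label{alg}
\begin{algorithmic}[1]
\STATE Let $S_M=[n]$. For $h=M,\dots,h_0+1$ and each $i\in S_h$, draw an independent simple random walk $\omega_{h,i}$ on $\gamma\mathbb Z$, started at $0$ and stopped at $\pm1$. Let $S_{h-1}$ consist of those $i\in S_h$ whose walk stops at $+1$.
\STATE For $h_0\le h\le H$ and $i\in S_H$, let $\pi_{h,i}=2^{-1.1a}$, where $a$ is the least level $a\ge h$ with $i\in S_a$. Draw three independent \emph{level $h$ masks}, numbered $0,1,2$. Each contains each unordered pair $\{i,j\}\subseteq S_H$ (allowing $i=j$) independently with probability $\pi_{h,i}\pi_{h,j}$.
\STATE Draw $\lceil\log^{610}k\rceil$ independent \emph{sparse masks}. Each contains each ordered pair of indices in $S_H$ independently with probability $\rho$.
\STATE Read the entries of $\A$ that lie in some mask. No further entries are read.
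\STATE For each scale $t=2^j\sigma\le1$ with $j\ge6h_0$, reweight the indices by guided halving (Lemma \ref{lem:reduce}).
\STATE For each $u\in\sigma\mathbb Z\cap[2^{6h_0+1}\sigma,1]$, take the scale $t$ with $\frac32t\le u<3t$ and compute a count $\tilde N(u)$ (Lemma \ref{lem:countalg}).
\STATE Let $\ell_i(\A)=\max\{u:\tilde N(u)\ge i\}$, or $0$ if there is no such $u$. Compute $\ell_i(-\A)$ in the same way.
\STATE {\bfseries Return:} $\tilde\lambda_i(\A)=n\cdot(\ell_i(\A)-\ell_{n+1-i}(-\A))$.
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Query complexity.} The set $S_h$ contains each index independently with probability $n_h/n$. In particular $S_H$ can be sampled directly, without the walks above level $H$. By a Chernoff bound, with probability $1-e^{-ck}$ we have $|S_h|\le2n_h$ for all $h$. Then $|S_H|\le4k\log k$ and
\[
\sum_i\pi_{h,i}\le\sum_{a\ge h}2n_a2^{-1.1a}\le Ck2^{-0.1h}.
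\]
So the level masks have expected total size $O(k^2)$. The sparse masks have expected total size $O(|S_H|^2\log^{-10}k)=O(k^2)$. The algorithm gives up before line 4 if $|S_H|>2n_H$ or if the masks contain more than $Ck^2$ pairs. This happens with probability at most $0.01$, and makes both bounds in Theorem \ref{thm:main} hold in the worst case.

We regard each mask as generated by its own independent uniform random variables, one per pair. When we analyze level $h$, we condition on $|S_a|\le2n_a$ only for $a\ge h$. These events, and the probabilities $\pi_{h,i}$, do not depend on the walks $\omega_{h,i}$. The \emph{estimate of a matrix from a mask} keeps the entries in the mask, divides each by its inclusion probability, and sets the others to zero.

\subsection{Preliminary Lemmas}

The first lemma reduces the effect of reweighting, at scale $t$, to a single spectral norm.

\begin{lemma}[Reweighting]\label{lem:reweight}
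Let $\Y$ be symmetric, let $\bXi$ be diagonal with $\norm{\bXi}_2\le1$, and let $\W=\I+\bXi$. If $\beta=\norm{f_t(\Y)\bXi f_t(\Y)}_2$, then $d_t(\Y,\W^{1/2}\Y\W^{1/2})\le102\beta t$.
\end{lemma}
\begin{proof}
Since $d_t\le3t$, we may assume that $\beta\le1/34$. Write $\Y=\bv V\boldsymbol\Lambda\bv V^T+\Y_m$, where the orthonormal columns of $\bv V$ are the eigenvectors with eigenvalues of magnitude at least $t/4$. For $|y|\ge t/4$ we have $f_t(y)^2\ge1/17$, and for $|y|<t/4$ we have $|y|\le1.04\,tf_t(y)$. Hence
\[
\norm{\bv V^T\bXi\bv V}_2\le17\beta\le1/2,\qquad\norm{\Y_m\bXi\bv V}_2\le5\beta t.
\]
Let $\bv S=\W^{1/2}\bv V$, so that $\bv S^T\bv S=\I+\bv V^T\bXi\bv V$, and let $\bPi$ project onto the range of $\bv S$. Let $\bv K=\W^{1/2}\Y_m\W^{1/2}$, so that $\norm{\bv K}_2\le t/2$. As $\Y_m\bv V=\bv 0$, we have $\bv K\bv S=\W^{1/2}\Y_m\bXi\bv V$, which gives $\norm{\bv K\bPi}_2\le10\beta t$. Thus $\W^{1/2}\Y\W^{1/2}$ is within $20\beta t$ in spectral norm of
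\[
\bv S\boldsymbol\Lambda\bv S^T+(\I-\bPi)\bv K(\I-\bPi).
\]
The two terms act on orthogonal subspaces. The second has no eigenvalue above $t$. By Fact \ref{f:ost}, the non-zero eigenvalues of the first are those of $\boldsymbol\Lambda$ multiplied by factors in $[1-17\beta,1+17\beta]$. Such a factor changes $[y]_t$ by at most $68\beta t$. The total is at most $88\beta t$.
\end{proof}

\begin{lemma}[Second order perturbation]\label{lem:second}
Let $\Y,\bE$ be symmetric with $\norm{\bE}_2\le t/4$, and let $\bP$ project onto the eigenvectors of $\Y$ with eigenvalue above $t/2$. Then $d_t(\Y,\Y+\bE)\le\norm{\bP\bE\bP}_2+4\norm{\bE}_2^2/t$.
\end{lemma}
\begin{proof}
Let $\alpha$ be the claimed bound and $\bv Q=\I-\bP$. We have $\bP\bE\bv Q+\bv Q\bE\bP\preceq(4\norm{\bE}_2^2/t)\bP+(t/4)\bv Q$. So $\Y+\bE\preceq\bP(\Y+\alpha\I)\bP+t\bv Q$, and $\lambda_j(\Y+\bE)\le\max(t,\lambda_j(\Y)+\alpha)$. If $\lambda_j(\Y)>t$, restricting to the range of $\bP$ gives $\lambda_j(\Y+\bE)\ge\lambda_j(\Y)-\alpha$.
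\end{proof}

Down to level $H$, random halving needs no guidance. The next lemma gives the sample size $O(\log(1/\epsilon)/\epsilon^2)$ that \cite{MWW26} obtain by a different argument.

\begin{lemma}[Uniform sampling]\label{lem:top}
With probability at least $1-1/k$, we have $d_t(\A/n,\A_{S_H}/n_H)\le C\sigma$ for all $t=2^j\sigma\le1$ with $j\ge0$.
\end{lemma}
\begin{proof}
Fix $h>H$ and let $\Y=\A_{S_h}/n_h$. Up to zero rows and columns, $\A_{S_{h-1}}/n_{h-1}$ equals $(\I+\bXi)^{1/2}\Y(\I+\bXi)^{1/2}$, where $\bXi$ holds independent signs $\xi_i$. The columns $\x_i$ of $f_t(\Y)$ satisfy $\sum_i\x_i\x_i^T\preceq\I$ and $\norm{\x_i}_2^2\le(\Y^2)_{ii}/t^2\le2/(n_ht^2)$. By Fact \ref{f:rad}, with probability $1-n_h^{-2}$ we have $\norm{\sum_i\xi_i\x_i\x_i^T}_2\le Ct^{-1}\sqrt{\log n_h/n_h}$. By Lemma \ref{lem:reweight}, this step then costs $C\sqrt{\log n_h/n_h}$. Summing over $h>H$ gives $C\sqrt{\log n_H/n_H}\le C\sigma$. Take a union bound over $h$ and $t$.
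\end{proof}

\subsection{Guided Halving}

Below level $H$ we maintain a weighted sample of the following form.

\begin{definition}[State]\label{def:state}
A \emph{level $h$ state} consists of disjoint sets $U\subseteq S_h$ and $B_b\subseteq S_b$ for $h<b\le H$, with $|B_b|\le k2^{-160b}$, together with weights. The \emph{live} indices $i\in U$ have $w_i=1/n_h$. The \emph{frozen} indices $i\in B_b$ have $0\le w_i\le2/n_b$. The matrix of the state is $\Y_{ij}=\sqrt{w_iw_j}\A_{ij}$.
\end{definition}

When $|S_h|\le2n_h$, the dimension $m$ and the entries of $\Y$ satisfy
\begin{equation}\label{eq:state}
m\le3n_h,\qquad\norm{\Y}_\infty\le1/n_h,\qquad(\Y^2)_{ii}\le3/n_h,\qquad\norm{\Y}_F\le3.
\end{equation}
Let $q_0=1600$ and $q_*=2\lceil\log k\rceil$. Let $Q=O(\log\log k)$ be the least even integer with $Q\ge2q_0+2$ and $2^Q\ge q_*$.

We first replace $f_t(\Y)^2$ by a matrix whose low degree polynomials we can evaluate.

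\begin{lemma}[An accessible Gram matrix]\label{lem:gram}
Fix a level $h$ state with matrix $\Y$, and a scale $t\ge\sigma$. With probability at least $1-k^{-2}$ over mask $0$ of level $h$, there is a matrix $\G$, determined by $\Y$, $t$ and this mask, with the following properties.
\begin{enumerate}
\item $\frac1{72}f_t(\Y)^2\preceq\G\preceq\I$ and $\G\preceq\Y^2/t^2$.
\item Given a diagonal $\bXi$ with $\norm{\bXi}_2\le1$, we can use $\log^3k$ fresh sparse masks to estimate $((\G\bXi)^q\G)_{ii}$ for all $i$ and all $q\le Q$. With probability at least $1-k^{-3}$, all errors are at most $k^{-1/3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\hat\Y$ be the estimate of $\Y$ from the mask. By Definition \ref{def:state}, $w_i/\pi_{h,i}\le2\cdot2^{0.1H}/k$ for every index. So each entry of $\hat\Y-\Y$ has variance at most $C\log^{0.2}k/k^2$. It also has magnitude at most $C\log^{2.2}k/k$. As $m\le6k\log k$, Fact \ref{f:bvh} gives $\norm{\hat\Y-\Y}_2\le\eta_0:=C\sigma\log^{0.6}k$ with probability $1-k^{-2}$. Assume this, and set
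\[
d=\max(2,\lceil\eta_0/t\rceil),\qquad\eta=dt,\qquad\F=(3\hat\Y^2+3\eta^2\I)^{-1/2},\qquad\G_0=\Y\F^2\Y.
\]
The matrix $\F$ is known to the algorithm, and $d=O(\log^{0.6}k)$. Since $\norm{\hat\Y-\Y}_2\le\eta$, the matrices $\Y^2+\eta^2\I$ and $\hat\Y^2+\eta^2\I$ are within a factor $3$ of each other in the semidefinite order. Hence $\frac19f_\eta(\Y)^2\preceq\G_0\preceq f_\eta(\Y)^2$.

Define a polynomial $p$ of degree $d$ by $p(\sin^2\theta)=\frac1d\sum_{j=1}^d\sin^2(j\theta)$, and let $\G=p(\G_0)$. We claim that
\[
\tfrac18\min(1,d^2y)\le p(y)\le\min(1,d^2y)\qquad\text{for }y\in[0,1].
\]
The upper bound follows from $|\sin j\theta|\le j|\sin\theta|$. For $0\le\theta\le\pi/2d$, the lower bound follows from $\sin j\theta\ge2j\theta/\pi$. For $\pi/2d\le\theta\le\pi/2$, it follows from $|\sum_j\cos2j\theta|\le1/\sin\theta\le d/\sqrt2$.

The claim gives $\G\preceq\I$ and $\G\preceq d^2\G_0\preceq\Y^2/t^2$. The function $\phi(y)=d^2y/(1+d^2y)$ is operator monotone and at most $\min(1,d^2y)$. So $\G\succeq\frac18\phi(\G_0)\succeq\frac18\phi(\frac19f_\eta(\Y)^2)$. Finally,
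\[
\phi\big(\tfrac19f_\eta(y)^2\big)=\frac{d^2y^2}{(9+d^2)y^2+9d^2t^2}\ge\tfrac19f_t(y)^2 .
\]
This proves property 1.

For property 2, note that $\sin^2(j\theta)=\frac12(1-T_j(1-2\sin^2\theta))$, where $T_j$ is the Chebyshev polynomial. The coefficients of $T_j(1-2y)$ alternate in sign, so their absolute values sum to $T_j(3)\le6^j$. Let $D=2d(Q+1)$. Then $(\G\bXi)^q\G$ is a linear combination of $k^{o(1)}$ products, with coefficients of total magnitude at most $6^D$. Each product consists of copies of $\bXi$ and at most $D$ factors $\bv K\in\{\Y\F,\F\Y\}$, all of norm at most $1$.

In each product, replace the $j$th occurrence of $\Y$ by its estimate from the $j$th fresh sparse mask, which turns $\bv K$ into some $\tilde{\bv K}$. The error in the estimate of $\Y$ has independent centered entries with variances at most $\Y_{ab}^2/\rho$. By \eqref{eq:state} and $\norm{\F}_2\le\sqrt k$, for fixed unit vectors $\x,\y$ we have
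\[
\E\norm{\tilde{\bv K}\y}_2^2\le1+3/\rho\le4/\rho,\qquad\E\big(\x^T(\tilde{\bv K}-\bv K)\y\big)^2\le1/(\rho k).
\]
Replace the factors one at a time, from right to left. By independence, each replacement changes a given entry of the product by at most $(4/\rho)^{D/2}k^{-1/2}$ in root mean square. The total root mean square error is therefore at most $D\,6^D(4/\rho)^{D/2}k^{-1/2}$. This is $k^{-1/2+o(1)}$, because $D\log(1/\rho)=O(\log^{0.6}k\,(\log\log k)^2)$. Now apply Chebyshev's inequality and take the median of $O(\log k)$ repetitions.
\end{proof}

\noindent\textbf{The walk.} Let $L=2^h$ with $h_0\le h\le H$, and let $L^{-13}\le\kappa\le1$. Suppose we have vectors $\x_i\in\R^m$ for $i\in U$, with $|U|\le m\le3Lk$, such that
\[
\sum_{i\in U}\x_i\x_i^T\preceq\I\qquad\text{and}\qquad\norm{\x_i}_2^2\le\kappa.
\]
Let $\mathcal Q$ be the set of even integers in $[q_0,Q]$, and define
\[
\psi(z)=\sum_{q\in\mathcal Q}z^q,\qquad R=\lceil L^{1/4}/\gamma^2\rceil,\qquad\tau_r=\sqrt\kappa\,L^{1/4}e^{r/R}.
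\]
Each $i\in U$ has a position $\xi_i$, initially $0$. Let $\Z_r=\tau_r^{-1}\sum_i\xi_i\x_i\x_i^T$, using the positions after $r$ rounds. In round $r+1$, each index either rests or \emph{moves}, meaning that it takes the next unused step of $\omega_{h,i}$. Indices at $\pm1$ rest. For the other indices we require that
\begin{equation}\label{eq:rule}
i\text{ moves if }\x_i^T\psi(\Z_r)\x_i\le\kappa,\qquad i\text{ rests if }\x_i^T\psi(\Z_r)\x_i>2\kappa.
\end{equation}
Between the two thresholds, the decision may depend on the past and on randomness independent of the walks. So, conditioned on the decisions, the steps of a round are independent and uniform in $\{\pm\gamma\}$.

\begin{lemma}[The guided walk]\label{lem:walk}
With probability at least $1-2/L$, after $R$ rounds we have
\[
\Big\|\sum_i\xi_i\x_i\x_i^T\Big\|_2\le C\sqrt\kappa\,L^{1/4}\qquad\text{and}\qquad|\{i\in U:|\xi_i|<1\}|\le kL^{-160}.
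\]
\end{lemma}
\begin{proof}
Fix a round and write $\Z=\Z_r$. Then $\Z_{r+1}=e^{-1/R}(\Z+\bD)$, where $\bD$ is a sum of terms $\pm\gamma\tau_r^{-1}\x_i\x_i^T$ over the moving indices. Note that $\norm{\bD}_2\le\gamma/\tau_0\le\gamma L^7$. Let $\nu_i$ be the spectral measure of $\Z$ at $\x_i$, which has mass at most $\kappa$. Define
\[
\mu_a(i)=\x_i^T|\Z|^a\x_i=\int|z|^a\,d\nu_i(z),\qquad\Gamma_q=\frac1{\kappa m}\sum_{i\text{ moving}}\ \sum_{a+b=q-2}\mu_a(i)\mu_b(i).
\]
We will use repeatedly that $\sum_i\x_i^Tg(\Z)\x_i\le\operatorname{tr}g(\Z)$ for every function $g\ge0$.

Let $q$ be even with $4\le q\le q_*$, and expand $\ntr(\Z+\bD)^q$ to second order in $\bD$. The first order term has mean zero. The second order term is $\frac q2\sum_{a+b=q-2}\ntr(\Z^a\bD\Z^b\bD)$, whose mean is at most $\frac q2\gamma^2\tau_r^{-2}\kappa\,\Gamma_q\le qL^{-1/4}\Gamma_q/R$. By H\"older's inequality for Schatten norms and $q\norm{\bD}_2\le1$, the remainder is at most
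\[
\tfrac16q^3\norm{\bD}_2^3\big((\ntr\Z^q)^{1/q}+\norm{\bD}_2\big)^{q-3}\le q^3\norm{\bD}_2^3(1+\ntr\Z^q).
\]
Since $L\le2\log k$, we have $Rq^3\norm{\bD}_2^3\le\zeta:=\log^{-270}k$. Writing $\E_r$ for the expectation over the steps of this round, we obtain
\begin{equation}\label{eq:step}
\E_r\,\ntr(\Z+\bD)^q\le\ntr\Z^q+\frac1R\Big[qL^{-1/4}\Gamma_q+\zeta(1+\ntr\Z^q)\Big].
\end{equation}

\noindent\textbf{Few indices pause.} Let $\Psi_r=\ntr\psi(\Z_r)$ and $\Psi'=\sum_{q\in\mathcal Q}q\,\ntr\Z^q$. We claim that
\begin{equation}\label{eq:low}
\sum_{q\in\mathcal Q}q\,\Gamma_q\le C\big(\Psi'+\ntr\Z^{q_0-2}\big).
\end{equation}
For $q\le2q_0$, H\"older's inequality gives $\mu_a\mu_b\le\mu_0\mu_{a+b}\le\kappa\mu_{q-2}$. So $q\Gamma_q\le q^2\,\ntr\Z^{q-2}$, and these boundedly many terms obey \eqref{eq:low}. For $q\ge2q_0+2$, by symmetry we may sum over $a\le b$ and double the result. Then $b\ge q_0$ and $q\le2b+2$. These terms therefore contribute at most
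\[
\frac2{\kappa m}\sum_{i\text{ moving}}\Big(\sum_{a=0}^Q\mu_a(i)\Big)\Big(\sum_{b=q_0}^Q(2b+2)\mu_b(i)\Big).
\]
For odd $a$ we have $|z|^a\le(z^{a-1}+z^{a+1})/2$, and for $a<q_0$ we have $|z|^a\le1+z^{q_0}$. Thus $\sum_{a\le Q}|z|^a\le C(1+\psi(z))$, and by \eqref{eq:rule} the first factor is at most $C\kappa$. The second factor, summed over $i$, is at most $Cm\Psi'$. This proves \eqref{eq:low}.

Sum \eqref{eq:step} over $q\in\mathcal Q$, and use $e^{-q/R}\le1-q/2R$. This gives
\[
\E_r\Psi_{r+1}\le\Psi_r+\frac1R\Big[\big(-\tfrac12+CL^{-1/4}+\zeta\big)\Psi'+CL^{-1/4}\,\ntr\Z^{q_0-2}+\zeta Q\Big].
\]
For any $\alpha>0$ we have $\alpha z^{q_0-2}\le z^{q_0}+\alpha^{q_0/2}$, and $\ntr\Z^{q_0}\le\Psi'/q_0$. Take $\alpha=CL^{-1/4}$. For large $h_0$ the total coefficient of $\Psi'$ is negative, so the bracket is at most $CL^{-200}$. As $\Psi_0=0$, we get $\E\Psi_r\le CL^{-200}$ for all $r\le R$. Hence in each round the expected number of indices with $\x_i^T\psi(\Z_r)\x_i>\kappa$ is at most $CmL^{-200}/\kappa\le CmL^{-187}$.

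An index that does not reach $\pm1$ either pauses in at least $R/2$ rounds, or has a walk longer than $R/2$ steps. The expected number of the first kind is at most $CmL^{-187}$. From any starting point, the walk stops in at most $\gamma^{-2}$ steps in expectation. So the second event has probability at most $2^{-\lfloor L^{1/4}/4\rfloor}\le CL^{-187}$. The expected number of unfinished indices is thus at most $CkL^{-186}$. By Markov's inequality, it exceeds $kL^{-160}$ with probability at most $1/L$.

\medskip\noindent\textbf{The norm stays small.} Take $q=q_*$. By \eqref{eq:rule}, a moving index has $\nu_i(|y|>2)\le2^{-Q}\cdot2\kappa\le2\kappa/q$. Let $\bar z=\max(|z|,4)$. For $|y|\le|z|$, the sum $\sum_{a+b=q-2}|y|^a|z|^b$ is at most $2\bar z^{q-2}$ if $|y|\le2$, and at most $q\bar z^{q-2}$ otherwise. Integrating against $\nu_i\times\nu_i$ and using symmetry,
\[
\sum_{a+b=q-2}\mu_a(i)\mu_b(i)\le2\Big(2\kappa+q\cdot\frac{2\kappa}q\Big)\int\bar z^{q-2}\,d\nu_i(z)\le\kappa\int(z^q+4^q)\,d\nu_i(z).
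\]
So $\Gamma_q\le\Phi_r:=\ntr\Z_r^q+4^q$, and \eqref{eq:step} gives $\E_r\Phi_{r+1}\le(1+q/R)\Phi_r$. Therefore $\E\norm{\Z_R}_2^q\le m(4e)^q$. Since $q\ge2\log k$, Markov's inequality gives $\norm{\Z_R}_2\le C$ with probability at least $1-k^{-2}$. Multiply by $\tau_R=e\sqrt\kappa L^{1/4}$.
\end{proof}

For a scale $t=2^j\sigma$, let $h(t)=\min(H,\lfloor j/6\rfloor)$. Larger scales stop halving earlier.

\begin{lemma}[Reduction to level $h(t)$]\label{lem:reduce}
There is an absolute constant $C_0$ for which the following holds with probability at least $0.98$. For every scale $t=2^j\sigma\le1$ with $j\ge6h_0$, we can compute the sets and weights of a level $h(t)$ state whose matrix satisfies $d_t(\A/n,\Y)\le C_0\sigma$. The computation does not use the masks numbered $1$ and $2$.
\end{lemma}
\begin{proof}
Fix $t$. Start from the level $H$ state with $U=S_H$, to which Lemma \ref{lem:top} applies. Suppose we have a state of level $h>h(t)$ with matrix $\Y$, and let $L=2^h$. Then $j<6h$, so $\kappa:=3/(n_ht^2)$ lies in $[L^{-13},1]$.

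Take $\G$ from Lemma \ref{lem:gram}, and let $\x_i$ be the $i$th column of $\G^{1/2}$ for $i\in U$. By property 1 and \eqref{eq:state}, these vectors satisfy the assumptions of the walk. Let $\bXi$ be the diagonal matrix of current positions, with zeros at the frozen indices. Then
\[
\x_i^T\psi(\Z_r)\x_i=\sum_{q\in\mathcal Q}\tau_r^{-q}\big((\G\bXi)^q\G\big)_{ii}.
\]
By property 2, we can estimate this with error $QL^{7Q}k^{-1/3}\le\kappa/2$, using fresh sparse masks in each round. We let $i$ move if the estimate is at most $3\kappa/2$. All levels together need at most $\log^{606}k$ sparse masks, and different scales can share them. Except with probability $Rk^{-3}$, every decision obeys \eqref{eq:rule}. In that case the process agrees with the one in which wrong decisions are corrected, and Lemma \ref{lem:walk} applies to the latter.

After the walk, multiply each $w_i$ by $1+\xi_i$. Discard the indices with $\xi_i=-1$. Those with $\xi_i=1$ lie in $S_{h-1}$ and have weight $1/n_{h-1}$, and they form the new live set. The remaining indices of $U$ form $B_h$. By Lemma \ref{lem:walk}, this is a level $h-1$ state. Since $f_t(\Y)^2\preceq72\G$, we have $f_t(\Y)=\sqrt{72}\,\bv K\G^{1/2}$ for some $\bv K$ with $\norm{\bv K}_2\le1$. Therefore
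\[
\norm{f_t(\Y)\bXi f_t(\Y)}_2\le72\norm{\G^{1/2}\bXi\G^{1/2}}_2\le C\sqrt\kappa\,L^{1/4}.
\]
By Lemma \ref{lem:reweight}, the step costs at most $Ct\sqrt\kappa L^{1/4}\le C\sigma2^{-h/4}$ in the distance $d_t$. These costs sum to at most $C\sigma$.

A step at level $h$ fails with probability at most $3\cdot2^{-h}$, and at most $6h$ scales perform one. So the total failure probability of the steps is at most $\sum_{h>h_0}18h2^{-h}\le0.01$.
\end{proof}

\subsection{Counting Eigenvalues}

It remains to count the eigenvalues of a state, whose frozen rows have been read very sparsely. Let $C_1=C_0+6$, and take $h_0$ large enough that $2^{6h_0}\ge2C_1$.

\begin{lemma}[Counting from noisy rows]\label{lem:countalg}
Fix the sets $S_a$ and a state of level $h=h(t)$ whose matrix satisfies $d_t(\A/n,\Y)\le C_0\sigma$. Let $\frac32t\le u<3t$. From the masks numbered $1$ and $2$ we can compute an integer $\tilde N(u)$ such that, with probability at least $1-k^{-2}$,
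\begin{equation}\label{eq:goal}
N(\A/n,u+C_1\sigma)\le\tilde N(u)\le N(\A/n,u-C_1\sigma).
\end{equation}
\end{lemma}
\begin{proof}
Call a symmetric matrix $\X$ \emph{$\delta$-good} if $N(\X+\bD,u)$ lies in the range \eqref{eq:goal} for every symmetric $\bD$ with $\norm{\bD}_2\le\delta$.

Let $I_0=U$. For $g\ge1$ with $4^{g-1}h<H$, let $I_g$ be the union of the sets $B_b$ with $4^{g-1}h<b\le4^gh$. We write $I_{\le g}$, $I_{<g}$ and $I_{\ge g}$ for the corresponding unions of groups. Set
\[
b_g=\min(H,4^gh),\qquad\Lambda_g=2^{4^gh},\qquad\delta_g=\sigma\Lambda_g^{-28}.
\]
The levels $b_g$ are distinct, and $I_{\le g}\subseteq S_{b_g}$. So a level $b_g$ mask estimates the entries of $\Y$ on $I_{\le g}\times I_{\le g}$ with independent centered errors bounded by $\Lambda_g^{2.2}/k$. Also $|I_{\ge g}|\le k\Lambda_g^{-40}$ for $g\ge1$. Since $\Lambda_g\le(2\log k)^4$, each use of Fact \ref{f:net} below has $d\ge\sqrt k$, and there are $O(H)$ uses. We assume that none of them fails.

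We construct $\delta_g$-good matrices $\X_g$ whose block on $I_{\le g}\times I_{\le g}$ is known to the algorithm, and whose other entries are those of $\Y$. The last $\X_g$ is fully known, and we return $N(\X_g,u)$.

\medskip\noindent\textbf{The live indices.} Let $\X_0=\Y+\bE_0$ be obtained by replacing the block on $I_0\times I_0$ with its estimate from mask $1$ of level $h$. Write $\Lambda=\Lambda_0$, and recall that $t\ge\Lambda^6\sigma$. By \eqref{eq:state}, the projection $\bP$ of Lemma \ref{lem:second} has rank at most $36/t^2\le36k\Lambda^{-12}$. Fact \ref{f:net} gives
\[
\norm{\bE_0}_2\le C\sigma\Lambda^{2.7}\le\sigma\Lambda^3,\qquad\norm{\bP\bE_0\bP}_2\le C\sigma\Lambda^{-3.8}\le\sigma.
\]
By Lemma \ref{lem:second}, $d_t(\Y,\X_0)\le5\sigma$. By \eqref{eq:count}, $\X_0$ is $\sigma$-good, and hence $\delta_0$-good.

\medskip\noindent\textbf{Adding a frozen group.} Let $g\ge1$, $\Lambda=\Lambda_g$ and $\delta=\delta_{g-1}=\sigma\Lambda^{-7}$. In the known block of $\X_{g-1}$, move each eigenvalue in $(u-\delta/4,u+\delta/4)$ to the nearest endpoint of this interval. The result is a $(3\delta/4)$-good matrix
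\[
\X=\begin{pmatrix}\bv M&\bv V\\\bv V^T&\bv D\end{pmatrix},
\]
with blocks indexed by $I_{<g}$ and $I_{\ge g}$. The matrix $\bR=(u\I-\bv M)^{-1}$ is known, and $\norm{\bR}_2\le4\Lambda^7/\sigma$.

Estimate the entries on $I_{<g}\times I_g$ from masks $1$ and $2$ of level $b_g$, with errors $\bE_1$ and $\bE_2$. Estimate the entries on $I_g\times I_g$ from mask $1$, with error $\bE_D$. Pad these error matrices with zeros to the shapes of $\bv V$ and $\bv D$. Let $\bE=(\bE_1+\bE_2)/2$ and $\bE_-=(\bE_1-\bE_2)/2$. The matrix $\bE_-$ is known, since it is half the difference of the two estimates. Define
\[
\X_g=\begin{pmatrix}\bv M&\bv V+\bE\\(\bv V+\bE)^T&\bv D+\bE_D-\bE_-^T\bR\bE_-\end{pmatrix}.
\]
This matrix is known on $I_{\le g}\times I_{\le g}$ and equals $\Y$ elsewhere.

To see that it is good, let $\bPi$ project onto the range of $\bR\bv V$. This projection has rank at most $k\Lambda^{-40}$ and is independent of $\bE_1$ and $\bE_2$. Let $\bE_\parallel=\bPi\bE$, let $\bE_\perp=\bE-\bE_\parallel$, and let
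\[
\bv T=\begin{pmatrix}\I&\bR\bE_\perp\\\bv 0&\I\end{pmatrix}.
\]
We multiply out, using $\bE_\perp^T\bR\bv V=\bv 0$ and $\bE^T\bR\bE-\bE_-^T\bR\bE_-=\frac12(\bE_1^T\bR\bE_2+\bE_2^T\bR\bE_1)$. This gives $\bv T^T(u\I-\X_g)\bv T=u\I-\X-\bD_0$, where
\[
\bD_0=\begin{pmatrix}\bv 0&\bE_\parallel\\\bE_\parallel^T&\ \bE_D+\frac12(\bE_1^T\bR\bE_2+\bE_2^T\bR\bE_1)-\bE_\parallel^T\bR\bE_\parallel\end{pmatrix}.
\]
Fact \ref{f:net} with $d=3\Lambda k$ gives $\norm{\bE_1}_2,\norm{\bE_2}_2\le C\sigma\Lambda^{2.7}$. Hence $\norm{\bR\bE_2}_2$ and $\norm{\bv T}_2$ are at most $C\Lambda^{9.7}$. Fact \ref{f:net} with $d=k\Lambda^{-40}$ gives
\[
\norm{\bE_\parallel}_2,\ \norm{\bE_D}_2\le C\sigma\Lambda^{-17.8},\qquad\norm{\bE_1^T\bR\bE_2}_2\le C\sigma\Lambda^{-17.8}\norm{\bR\bE_2}_2\le C\sigma\Lambda^{-8.1},
\]
where for the last bound we condition on $\bE_2$. So $\norm{\bD_0}_2\le C\sigma\Lambda^{-8.1}\le\delta/4$.

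Now let $\norm{\bD}_2\le\delta_g$. Then $\norm{\bv T^T\bD\bv T}_2\le C\sigma\Lambda^{-8.6}\le\delta/4$. By Fact \ref{f:ost}, applied to $u\I-\X_g-\bD$,
\[
N(\X_g+\bD,u)=N(\X+\bD_0+\bv T^T\bD\bv T,u).
\]
Since $\X$ is $(3\delta/4)$-good, $\X_g$ is $\delta_g$-good.
\end{proof}

\subsection{Main Accuracy Bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Line 6 of Algorithm \ref{alg} uses at most $\sqrt k$ thresholds. By Lemmas \ref{lem:reduce} and \ref{lem:countalg}, with probability at least $0.97$ all of them satisfy \eqref{eq:goal}. In that case $\tilde N(u)\ge i$ implies $\lambda_i(\A/n)>u-C_1\sigma$, and $\lambda_i(\A/n)>u+C_1\sigma$ implies $\tilde N(u)\ge i$. Since $\norm{\A/n}_2\le1$, it follows that
\[
\big|\ell_i(\A)-\max(\lambda_i(\A/n),0)\big|\le C_2\sigma,\qquad\text{where }C_2=C_1+2^{6h_0+1}+1.
\]
The same holds for $-\A$ with probability at least $0.97$. We have $\lambda_i(\A)=\max(\lambda_i(\A),0)-\max(\lambda_{n+1-i}(-\A),0)$, so every estimate has error at most $2C_2\sigma n$. Take $k\ge(2C_2/\epsilon)^2$. Including the chance of giving up, the failure probability is less than $1/3$. The numbers of entries and indices were bounded after Algorithm \ref{alg}.
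\end{proof}

\section{Lower Bounds}

In both proofs we fix the internal randomness of the algorithm. We then give two input distributions that a correct algorithm must tell apart, and show that its transcripts under them are close in total variation. One query is always needed to distinguish the zero matrix from the all ones matrix. So we may assume that the claimed lower bound exceeds any given constant.

\subsection{The Number of Entries}

We use three more standard results.

\begin{fact}[Extreme singular values {\cite[Corollary 5.35 and Theorem 5.39]{Ver12}}]\label{f:sv}
Let $a\ge b$. With probability at least $1-2e^{-z^2/2}$, all singular values of an $a\times b$ standard Gaussian matrix lie within $\sqrt b+z$ of $\sqrt a$. With probability at least $1-2e^{-cb}$, an $a\times b$ matrix of independent uniform signs has spectral norm at most $\sqrt a+C\sqrt b$.
\end{fact}

\begin{fact}[High temperature Ising models {\cite[Theorem 1, applied to linear functions]{EKZ22}}]\label{f:ekz}
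Let $\bv 0\preceq\bv J\prec\I$, and let $\bv v\in\{\pm1\}^m$ have probability proportional to $\exp(\bv v^T\bv J\bv v/2)$. Then $\norm{\E\,\bv v\bv v^T}_2\le1/(1-\norm{\bv J}_2)$.
\end{fact}

\begin{fact}[Gaussian log-Sobolev inequality \cite{Gro75}]\label{f:lsi}
If a random variable $y$ has a smooth positive density $f$ with respect to $\mathcal N(0,1)$, then the Kullback--Leibler divergence of its law from $\mathcal N(0,1)$ is at most $\frac12\E[(f'(y)/f(y))^2]$.
\end{fact}

Let $\beta=1/20$, let $K$ be a large integer constant, and let $\theta=\sqrt{\beta/m}$. Let $\W\in\R^{Km\times m}$ and $\bv g\in\R^{Km}$ be standard Gaussian, and let $\bv v\in\{\pm1\}^m$ be uniform, all independent. Under $\mathbb P_0$ we set $\G=\W$. Under $\mathbb P_1$ we set $\G=\W+\theta\bv g\bv v^T$.

\begin{lemma}[Adaptive queries do not detect the spike]\label{lem:spike}
For every $K$ there is an $\alpha>0$ such that the following holds for all large $m$. If a deterministic algorithm reads at most $\alpha^3m^2$ entries of $\G$, then its transcripts under $\mathbb P_0$ and $\mathbb P_1$ have total variation distance at most $0.1$.
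\end{lemma}
\begin{proof}
In this proof, $o(1)$ denotes a quantity that tends to $0$ with $\alpha$ for fixed $K$, and $c$ may depend on $\alpha$ and $K$. We may assume that no query is repeated.

When the algorithm finishes, call a row or column \emph{heavy} if it was queried more than $\alpha^2m$ times, and \emph{light} otherwise. The sets $R$ of heavy rows and $S$ of heavy columns have size at most $\alpha m$. Extend the algorithm so that it goes on to read these rows and columns in full. It now reads at most $3K\alpha m^2$ entries. Let $\B$ be $\G$ with the unread entries set to zero. Let $\bv b_i$ be its $i$th row, and let $d_i$ be the number of entries read in that row. Light rows have $d_i\le2\alpha m$. All expectations below are under $\mathbb P_1$.

\medskip\noindent\textbf{Divergence and posterior mean.} Let $\bTh$ be the expectation of $\bv g\bv v^T$ given the final transcript. Consider a query $e=(i,j)$, and condition on the earlier answers. The answer $y$ has density $f(y)=\E\exp(\theta zy-\theta^2z^2/2)$ with respect to $\mathcal N(0,1)$, where $z=\bv g_i\bv v_j$. So $f'(y)/f(y)$ is $\theta$ times the posterior mean of $z$ after the query. This posterior mean is a conditional expectation of $\bTh_e$. By Fact \ref{f:lsi}, Jensen's inequality and the chain rule, the divergence between the transcripts satisfies
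\begin{equation}\label{eq:kl}
\mathrm{KL}(\mathbb P_1\,\|\,\mathbb P_0)\le\frac{\theta^2}2\,\E\sum_{e\text{ read}}\bTh_e^2\le\frac{\theta^2}2\,\E\norm{\bTh}_F^2.
\end{equation}

Each query is a function of the earlier answers. So the likelihood of $(\bv g,\bv v)$ is proportional to $\prod_i\exp(\theta\bv g_i\langle\bv b_i,\bv v\rangle-\theta^2d_i\bv g_i^2/2)$, as it would be for a fixed query set. Let $\bv D$ be diagonal with $\bv D_{ii}=1/(1+\theta^2d_i)$. Given $\bv v$ and the transcript, $\bv g$ is Gaussian with mean $\theta\bv D\B\bv v$. Integrating out $\bv g$, the posterior of $\bv v$ is proportional to $\exp(\bv v^T\bv J\bv v/2)$ with $\bv J=\theta^2\B^T\bv D\B$. If $\boldsymbol\Sigma$ is the posterior mean of $\bv v\bv v^T$, then
\begin{equation}\label{eq:theta}
\bTh=\theta\bv D\B\boldsymbol\Sigma,\qquad\text{so}\qquad\norm{\bTh}_F\le\theta\norm{\B}_F\norm{\boldsymbol\Sigma}_2.
\end{equation}

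\noindent\textbf{The posterior is at high temperature.} Let $\W'$ keep those entries of $\W$ that the original algorithm queried when their row and their column had each been queried at most $\alpha^2m$ times, counting that query. Set its other entries to zero. We claim that the following hold with probability $1-e^{-cm}$.
\begin{enumerate}
\item $\norm{\bv g}_2^2\le2Km$ and $\norm{\bv g_R}_2^2\le o(1)m$.
\item The rows of $\W$ in $R$ form a matrix of norm at most $2\sqrt m$. All singular values of $\W_{R^c,S}$ are $(\sqrt K\pm o(1))\sqrt m$.
\item $\norm{\W'}_2\le o(1)\sqrt m$.
\end{enumerate}
There are only $e^{o(1)m}$ possible pairs $R,S$. So the first two items follow from Fact \ref{f:sv} and a union bound.

For the third, condition on $\bv g$ and $\bv v$. For fixed $\x,\y$, the quantity $\x^T\W'\y$ is a martingale with conditionally Gaussian increments. Their variances sum to at most
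\[
\min\big(\norm{\x}_2^2\norm{\y}_2^2,\ \ \alpha^2m\norm{\x}_\infty^2\norm{\y}_2^2,\ \ \alpha^2m\norm{\x}_2^2\norm{\y}_\infty^2\big),
\]
so $\x^T\W'\y$ is subgaussian with this variance. The first bound and a net argument show that all submatrices of $\W'$ with at most $\alpha m$ rows and $\alpha m$ columns have norm $o(1)\sqrt m$. Now let $\x,\y$ range over $1/4$-nets of the two unit spheres. Write $\x=\x'+\x''$, where $\x'$ holds the at most $\alpha m$ coordinates of magnitude above $(\alpha m)^{-1/2}$, and split $\y$ in the same way. The term $\x'^T\W'\y'$ is $o(1)\sqrt m$ by the bound on submatrices. The terms $\x''^T\W'\y$ and $\x'^T\W'\y''$ are subgaussian with variance $\alpha$. By a union bound over $9^{(K+1)m}$ pairs, they are at most $C\sqrt{\alpha Km}$. This proves the claim.

Assume items 1--3. The spike contributes to $\B$ a matrix whose squared Frobenius norm is
\[
\theta^2\sum_id_i\bv g_i^2\le\beta\big(\norm{\bv g_R}_2^2+2\alpha\norm{\bv g}_2^2\big)=o(1)m.
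\]
The noise on the read entries with a light row and a light column is a submatrix of $\W'$. So, up to an error of norm $o(1)\sqrt m$, the light rows of $\B$ equal $\W_{R^c,S}$ padded with zeros. They also have $\bv D_{ii}=1-o(1)$. They therefore contribute $\beta K\bP_S$ to $\bv J$, up to an error of norm $o(1)$, where $\bP_S$ is the coordinate projection onto $S$. The heavy rows contribute a matrix of norm at most $4\beta+o(1)$. Hence $\norm{\bv J-\beta K\bP_S}_2\le1/4$ for small $\alpha$.

Adding a diagonal matrix to $\bv J$ does not change the distribution of $\bv v\in\{\pm1\}^m$. Applying Fact \ref{f:ekz} to $\bv J-\beta K\bP_S+\I/4$ gives $\norm{\boldsymbol\Sigma}_2\le2$.

\medskip\noindent\textbf{Completing the argument.} We have $\E\norm{\B}_F^2\le2\cdot3K\alpha m^2+2\theta^2Km^2=6K\alpha m^2+O(m)$. The event $\norm{\boldsymbol\Sigma}_2>2$ has probability at most $e^{-cm}$, and $\E\norm{\bTh}_F^4\le m^2\,\E\norm{\bv g}_2^4=O(m^4)$. By Cauchy--Schwarz, this event contributes $O(m^2e^{-cm/2})$ to $\E\norm{\bTh}_F^2$. So \eqref{eq:kl} and \eqref{eq:theta} give
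\[
\mathrm{KL}(\mathbb P_1\,\|\,\mathbb P_0)\le12\beta^2K\alpha+O(1/m).
\]
Take $\alpha$ small and apply Pinsker's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
Let $\X$ be the entrywise sign of $\G$. All probabilities in this paragraph tend to $1$ as $m$ grows. Under $\mathbb P_0$, Fact \ref{f:sv} gives $\norm{\X}_2\le\sqrt{Km}+C\sqrt m$. Under $\mathbb P_1$ we have $\norm{\X}_2^2\ge\sum_iT_i^2$, where the variables $T_i=m^{-1/2}\sum_j\X_{ij}\bv v_j$ are independent and identically distributed. Given $\bv g_i$, the signs $\X_{ij}\bv v_j$ are independent with mean $\operatorname{erf}(\theta\bv g_i/\sqrt2)$. Hence $\E T_i^4=O(1)$ and
\[
\E T_i^2=1+(m-1)\,\E\operatorname{erf}(\theta\bv g_i/\sqrt2)^2\longrightarrow1+2\beta/\pi.
\]
By Chebyshev's inequality, $\norm{\X}_2^2\ge(1+\beta/2)Km$. For a large enough constant $K$, the two bounds on $\norm{\X}_2$ differ by at least $\sqrt m$.

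Let $m=\lfloor\min(n/(K+1),(5(K+1)\epsilon)^{-2})\rfloor$ and $r=\lfloor n/((K+1)m)\rfloor$. Let $\A$ be the Kronecker product of $\left(\begin{smallmatrix}\bv 0&\X\\\X^T&\bv 0\end{smallmatrix}\right)$ with the $r\times r$ all ones matrix, padded with zeros to dimension $n$. Then $\lambda_1(\A)=r\norm{\X}_2$. Its values in the two cases are separated by $r\sqrt m\ge n/(2(K+1)\sqrt m)>2\epsilon n$. Each query to $\A$ can be answered with at most one query to $\G$. By Lemma \ref{lem:spike}, a correct algorithm makes more than $\alpha^3m^2=\Omega(\min(n^2,1/\epsilon^4))$ queries.
\end{proof}

\subsection{The Number of Indices}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Let $m$ be the largest power of two with $m\le1/(9\epsilon^2)$, and let $\bv H$ be a symmetric $m\times m$ Hadamard matrix. Give each index $i\in[n]$ an independent type $a(i)\in[m]$, and set $\A_{ij}=\bv H_{a(i),a(j)}$. In the first case the types have the uniform distribution $p$. In the second case we pick $J\in[m]$ uniformly, and the types have distribution $p_J=(1-4/m)p+(4/m)\delta_J$.

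Let $\bv D$ be the diagonal matrix of empirical type frequencies, so that $\norm{\A}_2=n\norm{\bv D^{1/2}\bv H\bv D^{1/2}}_2$. Since $n\ge Cm\log m$, with probability $0.99$ every frequency is within $10\%$ of its mean. In the first case this gives $\norm{\A}_2\le1.1n/\sqrt m$. In the second case, row $J$ alone gives $\norm{\A}_2\ge n\sqrt{\bv D_{JJ}}\ge1.8n/\sqrt m$. The gap exceeds $2\epsilon n$.

Reveal to the algorithm the type of every index that it touches. If it touches $s$ indices, then however it chooses them, it sees $s$ independent samples from $p$ or from $p_J$. We have $\sum_ap_J(a)p_{J'}(a)/p(a)=1+\frac{16}m(\mathbf 1_{J=J'}-\frac1m)$. So the $\chi^2$ divergence between the two cases is
\[
\E_{J,J'}\Big(1+\frac{16}m\Big(\mathbf 1_{J=J'}-\frac1m\Big)\Big)^s-1\le\frac{e^{16s/m}}m .
\]
For $s\le m\ln m/32$ this is at most $m^{-1/2}$, and the two cases cannot be distinguished.
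\end{proof}

\section{Conclusion}

Approximating the eigenvalues of a large bounded entry matrix to $\pm\epsilon n$ takes $\Theta(1/\epsilon^4)$ entries and $\Theta(\log(1/\epsilon)/\epsilon^2)$ indices. One non-adaptive algorithm attains both bounds, so adaptivity saves at most a constant factor.

The constants in our algorithm are very large, and we do not propose it as a practical method. It would be interesting to know whether a simpler estimator attains the same bound. Our hard instances are indefinite, and our results do not settle the positive semidefinite case. There, Swartworth and Woodruff \cite{SW25} give an adaptive algorithm that reads $\tilde O(1/\epsilon^3)$ entries, and \cite{BDDMR} ask whether $\tilde O(1/\epsilon^2)$ entries suffice.

\end{document}
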